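# A homotopical transverse surface theorem for pseudo-Anosov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the surfaces that are almost transverse, up to isotopy, to an arbitrary pseudo-Anosov flow on a closed 3-manifold. The flow may be nontransitive and may have perfect fits. For transitive flows, the criterion involves only the free homotopy classes of closed orbits. We also show that the strong transverse surface theorem of Landry, Minsky and Taylor, for surfaces of genus at least two, extends to every transitive flow unless the surface itself contains a simple closed curve homotopic to a pair of anti-homotopic orbits.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented 3-manifold, $G=\pi_1(M)$, and $\varphi$ is a pseudo-Anosov flow on $M$. A *surface* $S\subset M$ is closed, embedded and cooriented, and may be disconnected. We call $S$ *almost transverse* if it is isotopic to a surface positively transverse to a dynamic blowup of $\varphi$ [LMT, §3]. Transversality is meant topologically: short flow segments form a bicollar.

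### Previous results

Mosher's transverse surface theorem [Mo] determines which homology classes have almost transverse representatives. Marty [Mar] recently gave homological criteria for general flows, including nontransitive Anosov flows. These results do not decide whether a *given* surface is almost transverse. The position of tori was studied by Barbot [Ba] and Barbot–Fenley [BF]. For general surfaces, the best results I know are those of Landry, Minsky and Taylor.

* **[LMT, Theorem A].** If $\varphi$ has no perfect fits, then $S$ is almost transverse if and only if it is taut and pairs nonnegatively with all closed orbits.
* **[LMT, Theorem B].** Let $\varphi$ be transitive, and let $\kappa$ be a finite set of regular closed orbits that kills its perfect fits. Then $S$ is almost transverse if and only if it is taut, pairs nonnegatively with all closed orbits, and can be isotoped to meet the link $\kappa$ only positively.

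Theorem A can fail in the presence of perfect fits [LMT, §6.2]. Both proofs use veering triangulations, whose construction requires transitivity.

### New results

Call $S$ *essential* if its components are $\pi_1$-injective and none is a sphere. Almost transverse surfaces are essential. A *wall* of an essential surface is a component $W$ of its preimage in the universal cover $\widetilde M$. Let $\rho_W$ be the signed distance to $W$, positive on the positive side.

**Theorem 1.** *Let $\varphi$ be any pseudo-Anosov flow on $M$ and let $S$ be an essential surface. The following are equivalent.*

*(a) $S$ is almost transverse.*

*(b) There is $r>0$ such that, for every wall $W$, no orbit segment in $\widetilde M$ runs from $\{\rho_W\ge r\}$ to $\{\rho_W\le -r\}$.*

*If $\varphi$ is transitive, they are also equivalent to:*

*(c) Every closed orbit is freely homotopic to a loop that crosses $S$ only positively, or not at all.*

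The equivalence of (a) and (b) removes the transitivity hypothesis. Compared with Theorem B, condition (c) needs no norm minimization and no auxiliary link, and it replaces isotopy relative to a link by homotopy of one orbit at a time. Condition (b) immediately gives:

**Corollary.** *A surface is almost transverse if and only if each of its components is. It is almost transverse if and only if its preimage in some finite cover is.*

Let $e_\varphi$ be the Euler class of the normal bundle of $\varphi$. An almost transverse surface satisfies $e_\varphi(S)=\chi(S)$. Call a loop *reversible* if it is freely homotopic both to a positive iterate of a closed orbit and to a negative iterate of a closed orbit.

**Theorem 2.** *Let $\varphi$ be transitive. Let $S$ be a surface whose components have genus at least two, with $e_\varphi(S)=\chi(S)$. If no essential simple closed curve on $S$ is reversible, then $S$ is almost transverse.*

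A taut surface that pairs nonnegatively with closed orbits satisfies $e_\varphi(S)=\chi(S)$, by [LMT, Lemma 5.2 and Theorem 6.1]. A flow without perfect fits has no reversible loops at all. So Theorem 2 contains the closed case of Theorem A, apart from suspension Anosov flows. It replaces the global hypothesis on the flow by a condition on simple curves in $S$. The example in [LMT, §6.2] shows that this condition cannot be dropped.

The paper [LMT] also allows toral boundary, which is not treated here.

The proof of Theorem 1 applies the trapping-region method of Conley, Fried and Mosher to all walls at once. The proof of Theorem 2 uses Matsumoto's rigidity theorem for circle actions. Neither uses veering triangulations.

## 2. Preliminaries

Let $\Theta:\widetilde M\to\mathcal O$ be the projection to the orbit space. We use the following standard facts; see [FM], [BM] and [LMT, §3].

**(F1)** We have $\widetilde M\cong\mathbb R^3$, the space $\mathcal O$ is a plane, and $\Theta$ is a trivial $\mathbb R$-bundle. In particular, long orbit segments have uniformly distant endpoints. A stable and an unstable leaf of $\mathcal O$ meet at most once. A leaf contains at most one periodic point.

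**(F2)** Fix finitely many compact transverse rectangles in $M$, each inside an open transverse disc. Suppose an orbit segment runs from one rectangle to another. The flow carries the stable arc of the first rectangle through its initial point to an arc in the second disc. The diameter of this arc tends to zero uniformly as the duration tends to infinity. The same holds for unstable arcs in backward time.

**(F3)** After a time change, the lifted singular orbits $\sigma$ have disjoint equivariant tubes $V_\sigma$, divided into quadrants by the prongs. Each quadrant has coordinates $(x,y,\tau)$ with
$$0\le 2^\tau x\le1,\qquad 0\le 2^{-\tau}y\le1 .$$
The flow translates $\tau$, and $(x,y)$ are coordinates on the image of the quadrant in $\mathcal O$. Stable leaves are given by $x=\text{const}$. The generator of $\operatorname{Stab}(\sigma)$ permutes the quadrants and acts by $(x,y,\tau)\mapsto(x/2,2y,\tau+1)$.

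**(F4)** A surface transverse to a dynamic blowup is essential. Indeed, each component of its preimage in $\widetilde M$ projects homeomorphically to an open subset of the orbit plane of the blowup. This subset is bounded by properly embedded lines, so it is a plane [LMT, Proposition 7.1], [Fe2, §4]. Transitivity is not needed.

**(F5)** The prongs divide the boundary of a meridian disc of a singular orbit into arcs. Orient each arc from its stable end to its unstable end. Consider finitely many disjoint chords, cooriented compatibly with these orientations at both ends, whose pattern is invariant under the return map. Then there is a dynamic blowup at this orbit with the following property [LMT, §§4.1–4.3]. For each chord, the two quadrants containing its ends meet along a blown annulus, or along a prong if they are adjacent. Along each quadrant, these annuli and prongs occur in the order of the chords.

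The walls of an essential surface are the edges of an oriented $G$-tree $\mathcal T$. Its vertices are the complementary regions of the walls.

Let $X$ be the Fried blowup of $M$ along all singular orbits. In (F3), this replaces the origin of each quadrant by the interval of ratios $[x:y]$. Thus $X$ is compact, its boundary consists of tori, and it carries a flow $\psi$. Let $\widetilde X$ be its $G$-cover pulled back from $\widetilde M$. We measure distances in $\widetilde X$ after projecting to $\widetilde M$. Each $\sigma$ corresponds to a boundary cylinder $C_\sigma\subset\partial\widetilde X$.

## 3. Boxes

We cover $\widetilde X$ by finitely many $G$-orbits of bounded open sets, called *boxes*. Each box $B$ comes with a compact transverse rectangle $\widehat R(B)\subset\widetilde M$. Its projection $R(B)$ contains $\Theta(B)$ and has no singular point in its interior.

For $\sigma$ and $n\in\mathbb Z$, put $\bar x=2^nx$ and $\bar y=2^{-n}y$. In the two quadrants adjacent to a stable prong, define an *incoming* box by
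$$B=\{\bar x/\bar y<2,\ \bar y<1/10,\ |\tau-n|<1\},\qquad \widehat R(B)=\{\bar x,\bar y\le 1/2,\ \tau=n\}.$$
Define *outgoing* boxes at unstable prongs by exchanging $\bar x$ and $\bar y$. These boxes cover a neighbourhood of $\partial\widetilde X$.

Cover the rest by *regular* boxes. These are small flow boxes for which $R(B)$ has no singular point and contains the closure of $\Theta(B)$ in its interior.

Thus $\Theta(B)$ stays a definite distance from every side of $R(B)$, except for a side through a singular point. That side is unstable for an incoming box and stable for an outgoing box.

Write $R\prec R'$ if every stable leaf meeting $R'$ meets $R$, and every unstable leaf meeting $R$ meets $R'$. This relation is transitive. By (F1), if $R\prec R'$ then $R\cap R'$ is a rectangle.

**Lemma 3.1.** *There is $t_0$ with the following property. If an orbit segment of duration at least $t_0$ runs from $B$ to $B'$, then $R(B)\prec R(B')$. Moreover, every orbit meeting both $\widehat R(B)$ and $\widehat R(B')$ meets $\widehat R(B)$ first.*

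*Proof.* Since boxes are open, we may assume that the orbit $z$ lies on no singular leaf. Let $J$ be the stable arc of $R(B)$ through $z$. We claim that $J\subset R(B')$ when $t_0$ is large.

By (F2), $J$ is very short as seen from $B'$. So the claim can fail only if $B'$ is incoming at some $\sigma$ and $J$ crosses the side through $\sigma$. The crossing point $q$ is interior to $R(B)$.

Let $K$ be the unstable arc from $q$ to $\sigma$. By (F2), $K$ is very short as seen from $B$. It must reach a stable side of $R(B)$, because $\sigma$ is not interior to $R(B)$. Hence $B$ is outgoing, and its singular orbit is $\sigma$.

Let $n,n'$ be the indices of $B,B'$, and let $(x,y)$ be the coordinates of $z$. Then $4^nx/y>1/2$ and $4^{n'}x/y<2$, so $n'\le n$. The segment therefore has duration less than $2$. This contradiction proves the claim.

Symmetrically, the unstable arc of $R(B')$ through $z$ lies in $R(B)$. Thus $R(B)\prec R(B')$.

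For large $t_0$ the two transverse rectangles are disjoint. Their order along orbits is therefore constant on the connected set $R(B)\cap R(B')$, and it is as claimed along $z$. ∎

In this situation call $B'$ a *successor* of $B$. A *descendant* is obtained by taking successors one or more times.

**Lemma 3.2.**

1. *Let $B'$ be a descendant of $B$. Any stable leaf meeting $R(B')$ and any unstable leaf meeting $R(B)$ intersect in an orbit that meets $\widehat R(B)$ and later $\widehat R(B')$.*
2. *If $B$ is regular and $gB$ is a descendant of $B$, then $g$ translates some nonsingular orbit forward.*
3. *Every box has two successors whose rectangles meet no common stable leaf.*
4. *If $\Omega\subset\widetilde X$ is nonempty, open and forward invariant, then all descendants of some box lie within bounded distance of $\Omega$.*

*Proof.* (1) Both leaves meet every rectangle of the chain of successors. So their intersection lies in all these rectangles, and Lemma 3.1 gives the order.

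(2) The element $g$ maps the interval of stable leaves of $R(B)$ into itself, and $g^{-1}$ does the same for unstable leaves. So $g$ fixes a leaf of each kind. Apply (1) to these leaves.

(3) Follow two orbits through the box, on different stable leaves, for a long time, and use (F2).

(4) Choose $p\in\Omega$ on no singular leaf, and boxes $B_0\ni p$ and $B\ni\psi_t(p)$. Take $t$ large. By (F2), every stable leaf meeting $R(B)$ crosses the unstable leaf of $p$ in an orbit that passes through $\Omega$ near $p$. By (1), applied to $B_0$, the transverse rectangle of each descendant of $B$ is later met by such an orbit. ∎

Fix an equivariant partition of unity $\{f_B\}$ subordinate to the boxes. Let $\mathcal A$ be a set of boxes closed under successors. Give a box sign $+$ if it lies in $\mathcal A$, and sign $-$ otherwise. Given a continuous function $\theta$ with $|\theta|\le1/4$, put
$$u=\sum_B\operatorname{sign}(B)f_B,\qquad w=\frac1{3t_0}\int_0^{3t_0}(u+\theta)\circ\psi_t\,dt. \tag{1}$$

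**Lemma 3.3.** *The set $\{w=0\}$ is a properly embedded surface transverse to $\psi$, and $\{w\ge0\}$ is forward invariant.*

*Proof.* If $u(p)>-1$, then $u(\psi_tp)=1$ for all $t\ge t_0$. Consequently $u(p)>-1$ implies $w(p)\ge\frac13-\frac14$. Similarly, $u(\psi_{3t_0}p)<1$ implies $w(p)\le-\frac13+\frac14$.

At a zero of $w$ we therefore have $u(p)=-1$ and $u(\psi_{3t_0}p)=1$. The derivative of $w$ along the flow is continuous, and at such a point it is at least $1/(2t_0)$. So in flow boxes the zero set is locally the graph of a continuous function, and orbits cross it from $\{w<0\}$ to $\{w>0\}$. ∎

## 4. No trapping near a wall

**Proposition 4.1.** *No nonempty set of boxes closed under successors lies within bounded distance of a wall. Neither does any nonempty open forward invariant subset of $\widetilde X$. The same holds with time reversed.*

*Proof.* By Lemma 3.2(4) and symmetry, it suffices to prove the first statement. Suppose $\mathcal A$ is such a set near a wall $W$, and let $H=\operatorname{Stab}(W)$. We may assume that $\mathcal A$ is $H$-invariant.

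Apply Lemma 3.3 with $\theta=0$, and let $N$ be a component of $\{w\ge0\}/H$. It is a compact, forward invariant 3-manifold.

*The boundary of $N$ consists of tori.* A short-time map of the flow has no fixed point. By the Lefschetz theorem $\chi(N)=0$, so $\chi(\partial N)=0$. For the same reason, each component of $N\cap(\partial\widetilde X/H)$ has Euler characteristic zero.

The rest of $\partial N$ is a transverse surface. It has no sphere component, since a sphere would lift to $\widetilde X$ and immerse in $\mathcal O$. It has no disc component either. Such a disc would lift, and its boundary would be a closed transversal in some $C_\sigma$. That curve is a meridian. It links $\sigma$ once, so it is not null-homologous in $\widetilde X$.

Hence every component of $\partial N$ has nonpositive Euler characteristic. Their sum is zero, so all are tori.

*The image $A$ of $\pi_1(N)$ in $H$ is abelian.* This is clear if $H\cong\mathbb Z^2$. Otherwise $H$ contains no $\mathbb Z^2$. View $N$ inside the irreducible, noncompact manifold $\widetilde M/H$. Each boundary torus of $N$ is compressible there, so it bounds a solid torus or a compact region inside a ball. One of these regions contains $N$, since otherwise their union with $N$ would be a closed manifold. So $A$ is cyclic.

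*Growth.* We finish with the growth argument of Margulis and Plante–Thurston [PT]. The group $A$ acts cocompactly on a component of the preimage of $N$ in $\widetilde X$. By Lemma 3.2(4), the descendants of some box $B$ lie in finitely many $A$-orbits.

Equivariantly choose two successors of every box as in Lemma 3.2(3). The $n$-th generation from $B$ then consists of $2^n$ distinct boxes. Each is a translate of one of finitely many boxes by an element of $A$ of word length $O(n)$. This contradicts the polynomial growth of $A$. ∎

## 5. Equivalence of (a) and (b)

Suppose (a) holds. Orbits of the blowup never cross a wall of the transverse surface negatively. The blowdown map and the isotopy both lift to maps at bounded distance from the identity. This gives (b).

Now assume (b).

### Step 1. Disjoint transverse surfaces in $\widetilde X$

Let $D$ bound the diameters of the sets $B\cup\widehat R(B)$. For a wall $W$, let $\mathcal A_W$ consist of the boxes contained in $\{\rho_W>r+D\}$ together with all their descendants. By (b) and Lemma 3.2(1), with $C=r+2D+1$,
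$$B\in\mathcal A_W\Rightarrow \rho_W|_B>-C,\qquad B\notin\mathcal A_W\Rightarrow\rho_W|_B<C. \tag{2}$$

Let $W\ne W'$. There are unique signs $\epsilon,\epsilon'$ such that the $\epsilon$-side of $W$ is disjoint from the $\epsilon'$-side of $W'$. Then, everywhere,
$$\epsilon\rho_W+\epsilon'\rho_{W'}<0. \tag{3}$$
We claim that no box has sign $\epsilon$ for $\mathcal A_W$ and sign $\epsilon'$ for $\mathcal A_{W'}$.

* If $(\epsilon,\epsilon')=(+,-)$, then $\rho_W<\rho_{W'}$, so $\mathcal A_W\subset\mathcal A_{W'}$. The case $(-,+)$ is symmetric.
* If $(\epsilon,\epsilon')=(+,+)$, the set $\mathcal A_W\cap\mathcal A_{W'}$ is closed under successors. By (2) and (3), its boxes lie in $\{|\rho_W|<C\}$. It is empty by Proposition 4.1.
* The case $(-,-)$ is the same with time reversed.

Define $w_W$ by (1), using $\mathcal A_W$ and $\theta=\frac14\tanh\rho_W$. The claim and (3) give, everywhere,
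$$\epsilon w_W+\epsilon'w_{W'}<0. \tag{4}$$
So the transverse surfaces $Z_W=\{w_W=0\}$ are pairwise disjoint. They are permuted by $G$ just as the walls are. By (2), $w_W$ has the sign of $\rho_W$ wherever $|\rho_W|$ is large. The union of the $Z_W$ therefore descends to a compact transverse surface $S^\circ\subset X$.

### Step 2. Closing up at the singular orbits

Consider the boundary torus covered by $C_\sigma$. Its closed orbits are parallel and coherently oriented, and they cut it into annuli corresponding to quadrants. The curves of $\partial S^\circ$ on it are transverse to the flow, hence essential. If there are no such curves, nothing needs to be done.

*Case 1: some curve meets a closed orbit.* Then all the curves cross the closed orbits positively, so they are coherently cooriented. A meridian lifts to a loop in $\widetilde X$, which has intersection number zero with each $Z_W$. Hence the curves are meridians.

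Their lifts to $C_\sigma$ are graphs $\tau=k_i$, $i\in\mathbb Z$, over the circle of directions, with $k_i<k_{i+1}$. The generator of $\operatorname{Stab}(\sigma)$ shifts the index by some $m\ge1$. Linear interpolation from $k_i$ to the constant $i/m$ is an equivariant isotopy along orbits.

Subdivide this isotopy into steps that are short compared with the gaps between the curves. Each step extends, by a cutoff, over a thin collar of $\partial S^\circ$. Once the $k_i$ are constant, the collars blow down to disjoint graphs over discs about $\sigma$ in $\mathcal O$. These are transverse discs.

*Case 2: the curves are cores of the annuli.* They lift to finitely many lines in $C_\sigma$. So $\operatorname{Stab}(\sigma)$ preserves a finite set of edges of $\mathcal T$, and hence fixes a vertex $v$.

For each $W$, let $\epsilon_W$ be the sign of the side not containing $v$. These sides are pairwise nested or disjoint. By (4), so are the sets $\{\epsilon_Ww_W>0\}$. Whenever $Z_W$ meets $C_\sigma$, pair the two lines bounding each component of $\{\epsilon_Ww_W>0\}\cap C_\sigma$.

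This gives an invariant system of disjoint, compatibly cooriented chords. Each chord joins two lines of the same $Z_W$. Perform the blowup (F5).

Choose $\delta$ so small that $V'=\{2^\tau x,\,2^{-\tau}y<\delta\}$ meets the surfaces $Z_W$ only in thin collars of these lines. For each orbit of chords, choose a transverse core circle in the corresponding blown annulus or prong. Take these circles disjoint, in the order of the chords, and inside the blowup of $V'$. Extend them to thin, disjoint, transverse annuli.

In a quadrant, the function $xy$ is invariant under the flow and under the stabilizer of the quadrant. On each compact collar or half-annulus it vanishes exactly on the boundary curve or core circle. So for small $\eta$, the collars and the lifted half-annuli give graphs in $V'$ over $\{0<xy<\eta\}$:
$$\tau=k_1<\dots<k_j\qquad\text{and}\qquad\tau=k_1^\sharp<\dots<k_j^\sharp .$$

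Replace $k_i$ by $(1-\beta)k_i+\beta k_i^\sharp$, where $\beta=\beta(xy)\in[0,1]$ equals $1$ near $0$ and $0$ near $\eta$. The new graphs are equivariant and strictly ordered. They remain in $V'$, which meets each orbit in an interval. They close up along the core circles.

After treating every singular orbit, we have a dynamic blowup $\varphi^\sharp$ on $M$ and a closed surface $S'$ transverse to it. The preimage of $S'$ is an equivariant disjoint union of surfaces $Z'_W$, with $Z'_W=Z_W$ outside the tubes.

### Step 3. The surface $S'$ is isotopic to $S$

Fix $W$, and put $H=\operatorname{Stab}(W)$ and $M_H=\widetilde M/H$. The class $[W/H]$ generates $H_2(M_H)\cong\mathbb Z$. A proper line that avoids the tubes and runs from the far negative side to the far positive side has intersection number $1$ with both $W/H$ and $Z'_W/H$. So these two closed surfaces are homologous.

Let $F$ be a component of $Z'_W/H$. By (F4), $\pi_1(F)$ is a closed surface subgroup of $H$. It has some finite index $d$, and $[F]=\pm d[W/H]$. Since $W/H$ separates $M_H$, so does $F$. Intersecting with the line gives $d=1$.

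Suppose two components had opposite classes. They would cobound a compact region with the flow pointing everywhere inward or everywhere outward. Away from the singular orbits and blown annuli, $\varphi^\sharp$ is conjugate to $\psi$, so this contradicts Proposition 4.1. All components thus have the same class, and there is only one. Hence $Z'_W$ is a plane with stabilizer $H$.

The complement of the tubes is connected, so on it the positive side of $Z'_W$ is $\{w_W>0\}$. By (4), $Z'_{W'}$ lies on the same side of $Z'_W$ as $W'$ does of $W$. Therefore $Z'_W\mapsto W$ is an equivariant isomorphism of the oriented dual trees of $S'$ and $S$.

All the pieces are aspherical. So this isomorphism is induced by a map $f:M\to M$, homotopic to the identity, with two properties. It maps $S'$ homeomorphically to $S$, preserving coorientations. It also maps each complementary piece to the corresponding piece by a homotopy equivalence.

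By Waldhausen, a homotopy equivalence of Haken manifolds that restricts to a homeomorphism of boundaries is homotopic rel boundary to a homeomorphism. Also, a homeomorphism of a closed Haken manifold that is homotopic to the identity is isotopic to it [Wa, Theorems 6.1 and 7.1]. Thus $S'$ is isotopic to $S$, which proves (a). ∎

## 6. Closed orbits

Consider one more condition.

(c′) *There is no wall $W$ and no lift of a nonsingular closed orbit along which $\rho_W\to\mp\infty$ as $t\to\pm\infty$.*

A loop that is elliptic on $\mathcal T$ can be homotoped off $S$. A hyperbolic loop can be homotoped so that its lift crosses exactly the walls on its axis, once each. Along the corresponding lift of any representative, the distance to each of these walls tends to infinity in both directions. Hence (b) ⇒ (c) ⇒ (c′).

To finish Theorem 1, assume that $\varphi$ is transitive and (c′) holds. We prove (b).

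Fix a regular box $B_0$ and a point $o\in B_0$. Let $\Gamma$ be the semigroup of those $g$ for which $gB_0$ is a descendant of $B_0$. By (c′) and Lemma 3.2(2), no element of $\Gamma$ has an axis crossing a wall negatively.

*The semigroup $\Gamma$ generates $G$.* Some orbit is dense in both time directions. So any two overlapping boxes, possibly equal, have a common predecessor and a common successor in $G\cdot B_0$.

If $kB_0$ is a predecessor and $k'B_0$ a successor of $B$, then $k^{-1}k'\in\Gamma$. Thus all such $k,k'$ lie in one left coset of $\langle\Gamma\rangle$, which we assign to $B$. This assignment is equivariant and agrees on overlapping boxes. Since $\widetilde X$ is connected, $\langle\Gamma\rangle=G$.

Suppose (b) fails. Take offending segments with $r\to\infty$. Every box has a predecessor and a successor in $G\cdot B_0$ at bounded distance. After translating, we obtain walls $W_n$ and elements $g_n\in\Gamma$ with
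$$\rho_{W_n}(o)\to+\infty,\qquad \rho_{W_n}(g_no)\to-\infty.$$

Let $A_n$ be the closed negative side of $W_n$. Let $C_n$ be the image under $g_n^{-1}$ of its closed positive side. The distances from $o$ to both sets tend to infinity.

For every $k\in\Gamma\cup\{1\}$ we have
$$kA_n\cap C_n\ne\emptyset. \tag{5}$$
Otherwise $g_nk$ would map $A_n$ into its interior. Then $g_nk\in\Gamma$ would be hyperbolic, with axis crossing $W_n$ negatively.

For a fixed wall $W$, the set $A_n$ misses $W$ for large $n$. After passing to a diagonal subsequence, $A_n$ eventually lies in a fixed side of each wall, and so does $C_n$. By (5) with $k=1$, the two choices of sides agree. By (5) in general, this choice is invariant under $\Gamma$, hence under $G$.

Direct each edge of $\mathcal T$ toward its chosen side. Any two chosen sides meet. So each vertex has at most one outgoing edge, and at most one vertex has none.

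A vertex with an outgoing edge has the same stabilizer as that edge. The corresponding piece of $M$ then has a boundary component carrying its fundamental group, so it is a product [He, Theorem 10.2]. Such a vertex has valence two.

A vertex without an outgoing edge would be fixed by $G$. Cocompactness would make $\mathcal T$ bounded, which is impossible when all other vertices have valence two.

Thus $\mathcal T$ is a line directed toward an end fixed by $G$. For large $n$, both $A_n$ and $C_n$ contain this end. So does $g_nC_n$, which is the side of $W_n$ opposite to $A_n$. This contradiction completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

### The circle at infinity

Rationally, $e_\varphi$ is dual to $\sum(1-p_i/2)\gamma_i$, where the $\gamma_i$ are the singular orbits and $p_i$ their numbers of stable prongs. Since $e_\varphi(S)\neq0$, the flow has a singular orbit.

We use the following structure theory, due to Fenley [Fe1, Fe3], with the boundary dynamics developed in [BFM, BBM, Bo]. See also [BM, Chapters 2–3]. Write $\partial L$ for the set of endpoints of a leaf $L$.

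**(P1)** The plane $\mathcal O$ has an equivariant compactification to a disc by a circle $\partial\mathcal O$. Every ray of a leaf has an endpoint, and the rays from one point have distinct endpoints. Only countably many leaves share an endpoint. The endpoints of each foliation are dense.

**(P2)** For leaves $L,L'$ of one foliation, let $[L,L']$ consist of $L$, $L'$ and the leaves of that foliation separating them. Either $[L,L']$ contains two distinct nonseparated leaves, or the union of its leaves is path connected.

**(P3)** If $L\neq L'$ are nonseparated, some leaf of the other foliation separates them and shares an endpoint with $L$. Also, $L$ and $L'$ are joined by a finite sequence of leaves of their own foliation in which consecutive leaves share an endpoint.

**(P4)** Let $g\ne1$ have at least two fixed points on $\partial\mathcal O$. If $g$ fixes two points of $\mathcal O$, it preserves a lozenge and is reversible. Otherwise it has one of the following types.

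* (i) It fixes exactly one point $a\in\mathcal O$. Its fixed points on $\partial\mathcal O$ are the endpoints of the rays from $a$. They are alternately attracting and repelling, and no other leaf ends at them.
* (ii) It acts freely on $\mathcal O$ and has exactly two fixed points on $\partial\mathcal O$.
* (iii) It acts freely and preserves a scalloped region. It has four fixed points on $\partial\mathcal O$, and no leaf ends at them. Each complementary open arc $J$ is covered by the arcs cut off by a $g$-invariant family of pairwise nonseparated leaves, none fixed by $g$. A leaf of the same foliation as this family with one endpoint in $J$ has all its endpoints in $J$.

### The monotone map

The normal bundle of $\varphi$ is the plane bundle $(\widetilde M\times\mathcal O)/G$. So $e_\varphi$ is the Euler class of the action on $\partial\mathcal O$; compare [Ca]. The Milnor–Wood inequality gives $e_\varphi(S_i)\ge\chi(S_i)$ for each component $S_i$. Equality therefore holds for every component.

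Fix a component, give it a hyperbolic metric, and let $H$ be its fundamental group. Matsumoto's theorem [Mat] states that a circle action of $H$ with the Euler number of the Fuchsian action is semiconjugate to that action. The Fuchsian action is minimal, so we obtain a continuous, monotone, degree one, $H$-equivariant map
$$h:\partial\mathcal O\to\partial\mathbb H^2 .$$
Its fibres are points or closed arcs, and only countably many are arcs. For surfaces already known to be almost transverse, such a map appears in [LMT2].

In particular, $H$ injects into $G$, so $S$ is essential. Identify $\mathbb H^2$ with the wall $W$ stabilized by $H$. By Sections 5 and 6, it suffices to prove (c′) for $W$.

Call a leaf $L$ *visible* if $h$ is nonconstant on $\partial L$. If $L$ is not visible, then $h$ is constant on all but one of the arcs complementary to $\partial L$. Hence
$$\text{a leaf that separates two visible leaves is visible.} \tag{6}$$

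Let $\mathcal L^s$ be the closure, among pairs of distinct points of $\partial\mathcal O$, of the set of pairs of consecutive endpoints of stable leaves. Define $\mathcal L^u$ similarly. Applying $h$ and discarding degenerate pairs gives $H$-invariant geodesic laminations $\lambda^s,\lambda^u$ of $\mathbb H^2$.

**Lemma 7.1.** $\mathcal L^s\cap\mathcal L^u=\emptyset$.

*Proof.* Let $\ell_n$ be lines in stable leaves whose endpoints converge to distinct points $\alpha,\beta$. Choose stable rays ending in the two components of $\partial\mathcal O\setminus\{\alpha,\beta\}$, and join them by a compact arc. For large $n$, the line $\ell_n$ meets this arc or lies in the leaf of one of the rays. So a subsequence accumulates in $\mathcal O$.

After passing to a further subsequence, an interval of unstable leaves crosses every $\ell_n$. By (P1), some regular leaf in this interval ends at neither $\alpha$ nor $\beta$. Its endpoints strictly separate $\alpha$ from $\beta$. Since unstable leaves do not cross, $\{\alpha,\beta\}\notin\mathcal L^u$. ∎

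**Lemma 7.2.** *Let $L$ be a visible stable leaf and $U$ a visible unstable leaf, and let $\xi\in h(\partial L)\cap h(\partial U)$. Then $\xi$ is the attracting fixed point of some $g\in H$ of type (i) or (iii). In type (i), one of $L,U$ contains the point $a$ fixed by $g$.*

*Proof.* Both $\lambda^s$ and $\lambda^u$ have leaves ending at $\xi$. On $\mathbb H^2/H$, the corresponding rays accumulate on a common minimal sublamination $\mu$.

Suppose $\mu$ is not a closed geodesic. Then its lift has uncountably many leaves, and only finitely many share any endpoint [CB, §4]. So for some leaf, each endpoint has a single $h$-preimage. This pair of preimages lies in $\mathcal L^s\cap\mathcal L^u$, contradicting Lemma 7.1.

Thus $\mu$ is a simple closed geodesic, and the rays lie on it or spiral onto it. So $\xi$ is the attracting fixed point of an element $g$ representing $\mu$. By the hypothesis of Theorem 2, $g$ is not reversible.

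The endpoints of the fibres of $h$ over the two fixed points of $g$ are fixed by $g$, so (P4) applies. In type (ii), both fibres would be points, again contradicting Lemma 7.1.

In type (i), the endpoints of $I=h^{-1}(\xi)$, which may coincide, attract from outside $I$. They are therefore attracting fixed points, and so belong to one leaf $L_a$ through $a$. One of $L,U$ lies in the same foliation as $L_a$. It has an endpoint in $I$ and an endpoint outside $I$. A different leaf of that foliation can neither cross $L_a$ nor share an endpoint with it. So this leaf equals $L_a$. ∎

**Lemma 7.3.** *Two distinct visible leaves are never nonseparated. Moreover, type (iii) does not occur in Lemma 7.2.*

*Proof.* Suppose two visible leaves are nonseparated. By (P3) and (6), there are a visible stable leaf $L$ and a visible unstable leaf $U$ with a common endpoint $v$. Apply Lemma 7.2 with $\xi=h(v)$.

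In type (i), $v$ is the endpoint of a ray from $a$, so only one leaf ends at $v$. This is a contradiction.

In type (iii), $v$ lies in one of the four open arcs $J$. The endpoints of $h^{-1}(\xi)$ are fixed by $g$, so $J\subset h^{-1}(\xi)$. By (P4), one of $L,U$ has all its endpoints in $J$, and so is not visible. This proves the first statement.

Now let $g\in H$ have type (iii). The map $h$ is nonconstant on one of the four arcs, hence on the arc cut off by some leaf of the corresponding family. That leaf and its $g$-image are visible and nonseparated, contradicting the first statement. ∎

By (6), (P2) and Lemma 7.3, points on visible leaves $L,L'$ of one foliation can be joined by a path in the union of $[L,L']$. Call such a path *convex* for that foliation. All the leaves of that foliation that it meets are visible.

**Lemma 7.4.** *Some point $x_0\in\mathcal O$ has both of its leaves visible.*

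*Proof.* Suppose no stable leaf is visible. Then each stable leaf $L$ has a single *value* $h(\partial L)$. Each line in $L$ has a *small* side, on whose ideal arc $h$ is constant. Nonseparated leaves have equal values, by (P3). Infinitely many values occur, by the density in (P1).

The value is therefore not locally constant on $\mathcal O$. So some point $x$, with value $\xi$, is approached by stable lines with values different from $\xi$. We may assume that these lines bound increasing half-planes $D_n$ not containing $x$. The $D_n$ must be their small sides. So all leaves in $D=\bigcup D_n$ have one value, different from $\xi$.

The complement of $D$ is a union of closed half-planes. They are bounded by lines in leaves equal to, or nonseparated from, the leaf of $x$. These leaves have value $\xi$, so the half-planes are their small sides. Only two values occur, a contradiction.

Thus there is a stable line $\ell$ whose endpoints have distinct images under $h$. Symmetrically, there is a visible unstable leaf $U$. The finite set $h(\partial U)$ has $H$-translates in both open arcs complementary to $h(\partial\ell)$. A convex path between the corresponding translates of $U$ crosses $\ell$. Take $x_0$ to be a crossing point. ∎

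### The winding number

Suppose (c′) fails for $W$, and let $x\in\mathcal O$ be the offending nonsingular periodic point. Its two leaves are lines. Its orbit has intersection number $-1$ with any sufficiently large disc in $W$. So the projection of a large, positively oriented circle in $W$ has winding number $-1$ about $x$.

We compute this winding number in a second way. Fix $o\in W$ and $p_0\in\Theta^{-1}(x_0)$. Approximate a large circle about $o$, within a uniform distance, by a cyclic sequence $g_io$. Here $g_i\in H$, and the elements $g_i^{-1}g_{i+1}$ lie in a fixed finite set.

For each element $s$ of that set and each foliation, fix a path from $p_0$ to $sp_0$ whose projection is convex for that foliation. Join $g_ip_0$ to $g_{i+1}p_0$ by a translate of either path.

For any of these choices, the resulting loop is homotopic to the circle by a homotopy with uniformly bounded tracks. The orbit of $x$ meets each bounded neighbourhood of $W$ in a bounded set, so for large circles the homotopy misses it. Every such loop therefore has winding number $-1$ about $x$.

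*Case 1: some leaf through $x$ is not visible.* Use only paths that are convex for its foliation. The projected loop misses this leaf, so its winding number is $0$. This is a contradiction.

*Case 2: both leaves through $x$ are visible.* No nontrivial element of $H$ fixes $x$, because $\rho_W$ is unbounded along its orbit. Also, $x$ is the only periodic point on its leaves. By Lemmas 7.2 and 7.3, the endpoints of the four rays $r_1,\dots,r_4$ from $x$ have distinct images $\xi_1,\dots,\xi_4$ under $h$. Number the rays in positive cyclic order. The $\xi_j$ are then in positive cyclic order too.

Let $P_j$ be the open half-plane bounded by $r_{j-1}\cup r_{j+1}$ that contains the interior of $r_j$. Divide $\partial\mathbb H^2$ into four consecutive closed arcs $E_j$, with $\xi_j$ in the interior of $E_j$. Divide the large circle correspondingly.

Let $g_io$ approximate a point in the part belonging to $E_j$. Let $L_0$ be the leaf through $x_0$ in the foliation of $\partial P_j$. A geodesic joining two points of $h(\partial g_iL_0)$ passes within a uniform distance of $g_io$. For large circles, it therefore has an endpoint close to $E_j$. So $g_iL_0$ has an endpoint in the open ideal arc of $P_j$, and hence $g_iL_0\subset P_j$.

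Along this part of the circle, use paths that are convex for the foliation of $\partial P_j$. They stay in $P_j$, because $\partial P_j$ does not separate their end leaves.

The projected loop is now a concatenation of four paths lying in $P_1,P_2,P_3,P_4$, in that order. Its winding number about $x$ is $+1$, again a contradiction.

Thus (c′) holds for every wall, and $S$ is almost transverse. ∎
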